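\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\fS}{\mathfrak{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{moment-theorem}{Theorem \ref{edge}$^\prime$}
\numberwithin{equation}{section}

\begin{document}

\title{Limit Laws for Han's Hook Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han's hook expansion defines a family of random partitions which joins the Plancherel measure to the Gelfand measure and continues past it. We find the limit laws of the longest rows along the whole family. They pass from GUE to GOE to two independent copies of GUE, through two new crossovers. In the bulk we obtain Pfaffian processes with elliptic kernels.
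\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This paper determines the local behavior of a large partition chosen according to the weights in Han's hook expansion of $e^{t+zt^2/2}$. Our notation for partitions and symmetric functions is that of \cite[Chapter 7]{Stanley}. In particular, $f^\lambda$ counts standard Young tableaux of shape $\lambda$, and $h(x)$ is the hook length of a cell $x$.

The expansion was conjectured by Han \cite[Conjecture 1.4]{Han} and proved by Carde, Loubert, Potechin and Sanborn \cite{CLPS}, in the following form. For $z>0$, put
\[
q=\frac{1-\sqrt z}{1+\sqrt z},\qquad w(h)=\frac{1+q^h}{1-q^h},\qquad w(\lambda)=\prod_{x\in\lambda}w(h(x)),\qquad a=w(1)=\frac1{\sqrt z}.
\]
Then
\begin{equation}
\label{han}
\sum_{\lambda\vdash n}f^\lambda w(\lambda)=\psi_n(a),\qquad\text{where}\qquad \sum_{n\ge0}\psi_n(a)\frac{\tau^n}{n!}=e^{a\tau+\tau^2/2}.
\end{equation}
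Since $|q|<1$, every term is positive, and
\[
\Prob_{n,z}(\lambda)=f^\lambda w(\lambda)/\psi_n(a)
\]
is a probability measure on the partitions of $n$.

The two identities between which \eqref{han} interpolates give two classical measures. The limit $z\to0$ is the Plancherel measure, the law of the RSK shape of a random permutation. Here $(\lambda_1-2\sqrt n)/n^{1/6}$ tends to the GUE Tracy--Widom law $F_2$ \cite{BDJ}, and the longest rows jointly tend to the Airy point process \cite{BOO,Johansson,Okounkov1}. The value $z=1$ gives the Gelfand measure, the law of the shape of a random involution. Here the same variable tends to the GOE law $F_1$ \cite[(1.5)]{BaikRains}; see \cite{HanXiong} for recent work on this measure. Theorem~\ref{edge} shows how Han's weights carry one law into the other, and that a second transition occurs for large $z$.

Let $z=z_n$ depend on $n$ in an arbitrary way. Every sequence has a subsequence in one of the following five cases, where $0<s<\infty$. To each case we attach a number $\delta$ and a function $\omega$.
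\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|l|c|l}
&\text{condition}&\delta&\omega(\zeta)\\ \hline
\text{(i)}& zn^{1/3}\to0&0&0\\
\text{(ii)}& 2n^{1/6}\sqrt z\to s&1&-\frac{d}{d\zeta}\log\Gamma(1+\zeta/s)\\
\text{(iii)}& zn^{1/3}\to\infty,\ zn^{-1/3}\to0&1&0\\
\text{(iv)}& 2n^{1/6}/\sqrt z\to s&1&\sum_{j\ge1}(-1)^j/(\zeta+js)\\
\text{(v)}& zn^{-1/3}\to\infty&1&-1/(2\zeta)
\end{array}
\]
For $\alpha_1,\dots,\alpha_k>0$, define
\begin{equation}
\label{M}
\begin{split}
M(\alpha_1,\dots,\alpha_k)=\int&\prod_{i<j}\left(1+\frac{\alpha_i\alpha_j}{(\zeta_i-\zeta_j+\alpha_i)(\zeta_i-\zeta_j-\alpha_j)}\right)\\
\times&\prod_{i<j}\left(1+\frac{\delta\,\alpha_i\alpha_j}{(\zeta_i+\zeta_j)(\zeta_i+\zeta_j+\alpha_i+\alpha_j)}\right)\\
\times&\prod_{j=1}^k\left(\frac1{\alpha_j}+\frac{\delta}{2\zeta_j}\right)\exp\left(\int_{\zeta_j}^{\zeta_j+\alpha_j}\bigl(\eta^2+\omega(\eta)\bigr)d\eta\right)\frac{d\zeta_j}{2\pi i}.
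\end{split}
\end{equation}
Here $\zeta_j$ runs up the line $\Re\zeta_j=b_j$, where $b_k>0$ and $b_{j-1}>b_j+\alpha_j$.

To normalize the rows, let $T>0$ solve $T^2+aT=n$, and set
\[
c_r=w(r)-1,\qquad V(u)=\sum_{r\text{ odd}}c_ru^{-r},\qquad X(u)=T(u+u^{-1})+V(u).
\]
In case (i), let $R$ be the point where the strictly convex function $X$ attains its minimum on $(q,\infty)$, and put
\[
m=X(R),\qquad \sigma=\bigl(R^2X''(R)/2\bigr)^{1/3}.
\]
In the other four cases, put
\[
R=1,\qquad m=2\sqrt n+\tfrac12a\log a-a,\qquad \sigma=n^{1/6}.
\]
Finally, for $\lambda$ distributed according to $\Prob_{n,z}$, let $\xi_i^{(n)}=(\lambda_i-i-m)/\sigma$.

\begin{theorem}
\label{edge}
In each of the five cases there is a random sequence of real numbers $\xi_1\ge\xi_2\ge\cdots$, unique in law, such that
\[
\E\prod_{j=1}^k\sum_{i\ge1}e^{\alpha_j\xi_i}=M(\alpha_1,\dots,\alpha_k)
\]
for all $k$ and all $\alpha_j>0$. The sequence $(\xi^{(n)}_i)_{i\ge1}$ converges to it in finite dimensional distributions. Moreover:
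\begin{enumerate}
\item[(a)] In case {\rm(i)} the limit is the Airy point process, so $\xi_1$ has the law $F_2$.
\item[(b)] In case {\rm(iii)} the limit is that of the Gelfand measure, so $\xi_1$ has the law $F_1$.
\item[(c)] In case {\rm(v)} the points $2^{-2/3}\xi_i$ form the union of two independent Airy point processes, so $2^{-2/3}\xi_1$ has the law $F_2^2$.
\item[(d)] Limits belonging to different cases, or to different values of $s$, are different point processes, even up to affine maps.
\end{enumerate}
\end{theorem}

In case (ii) the longest row exceeds $2\sqrt n$ by a term of order $n^{1/6}\log n$. Within case (i), even the constant $2$ can fail. If $a/\sqrt n\to\beta\in(0,\infty)$, then $rc_r/a\to1$ and $T/\sqrt n\to t$, where $t^2+\beta t=1$. Hence, in probability,
\[
\frac{\lambda_1}{\sqrt n}\longrightarrow\min_{u>1}\Bigl(t(u+u^{-1})+\beta\artanh(u^{-1})\Bigr)>2\sqrt{t(t+\beta)}=2.
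\]

Other crossovers from GOE to GUE are known for random matrices \cite{FNH} and for growth in a half space \cite{BBCS,SI}. The law $F_2^2$ occurs for signed permutations \cite{Borodin,TW}, which correspond to $z=\infty$. To our knowledge the processes in (ii) and (iv) have not appeared before, and no limit theorem was known for $\Prob_{n,z}$ with $z\ne0,1,\infty$.

By (b), all fixed values of $z$ look alike at the edge. In the bulk the parameter remains in the limiting kernel. Write
\begin{gather*}
\fS(\lambda)=\{\lambda_i-i: i\ge1\},\\
g(x)=\prod_{j\ge1}\frac{1+q^jx}{1-q^jx}=\exp\sum_{r\text{ odd}}\frac{c_rx^r}{r},\qquad \Theta(\theta)=\frac{\tan(\theta/2)}{|g(e^{i\theta})|^2}.
\end{gather*}
The function $\Theta$ is a quotient of two Jacobi theta functions.

\begin{theorem}
\label{bulk}
Fix $z>0$ and $0<\theta_0<\pi$, and let $x_n$ be integers with $x_n/\sqrt n\to2\cos\theta_0$. For distinct integers $y_1,\dots,y_k$,
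\[
\Prob_{n,z}\bigl(x_n+y_j\in\fS(\lambda)\text{ for all }j\bigr)\longrightarrow\Pf\bigl[\mathcal K(y_i-y_j)\bigr]_{i,j=1}^k,
\]
where
\[
\mathcal K(y)=\frac1\pi\begin{pmatrix}
\int_0^{\theta_0}\Theta(\theta)\sin y\theta\,d\theta&\int_0^{\theta_0}\cos y\theta\,d\theta\\[4pt]
-\int_0^{\theta_0}\cos y\theta\,d\theta&-\int_{\theta_0}^{\pi}\Theta(\theta)^{-1}\sin y\theta\,d\theta
\end{pmatrix}.
\]
\end{theorem}

In Section~\ref{moment-section} we reduce Theorem~\ref{edge} to a statement about the sums $L_n(\alpha)=\sum_i\exp(\alpha\xi_i^{(n)})$.

\begin{moment-theorem}
In each of the five cases, and for all $\alpha_1,\dots,\alpha_k>0$,
\[
\E\,L_n(\alpha_1)\cdots L_n(\alpha_k)\longrightarrow M(\alpha_1,\dots,\alpha_k).
\]
\end{moment-theorem}

\noindent Sections~\ref{edge-section} and~\ref{bulk-section} derive Theorems~\ref{edge}$^\prime$ and~\ref{bulk} from the following refinement of \eqref{han}. It is proved in Section~\ref{lemma-section} from an identity of Kawanaka \cite{Kawanaka}.

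\begin{lemma}
\label{key}
For all integers $x_1,\dots,x_k$,
\[
\sum_{\lambda:\ x_1,\dots,x_k\in\fS(\lambda)}f^\lambda w(\lambda)\frac{\tau^{|\lambda|}}{|\lambda|!}
=e^{a\tau+\tau^2/2}\Bigl[\prod_ju_j^{x_j}v_j^{-x_j}\Bigr]\,e^{\tau Y}\prod_jA_j\frac{g(1/v_j)}{g(1/u_j)}\prod_{i<j}B_{ij}C_{ij}.
\]
The coefficient is taken in the region $|u_1|>|v_1|>\cdots>|u_k|>|v_k|>1$, and
\begin{align*}
Y&=\sum_j(u_j-u_j^{-1}-v_j+v_j^{-1}),& A_j&=\frac{v_j(u_jv_j-1)}{(u_j-v_j)(u_j+1)(v_j-1)},\\
B_{ij}&=\frac{(u_i-u_j)(v_i-v_j)}{(u_i-v_j)(v_i-u_j)},& C_{ij}&=\frac{(u_iv_j-1)(v_iu_j-1)}{(u_iu_j-1)(v_iv_j-1)}.
\end{align*}
\end{lemma}

Throughout, $C$ and $c$ without subscripts denote positive constants independent of $n$.

\section{Estimates for the generating function of involutions}
\label{inv-section}

For a function $H$ on partitions, let
\begin{equation}
\label{J}
J(\tau)=e^{-a\tau-\tau^2/2}\sum_\lambda H(\lambda)f^\lambda w(\lambda)\frac{\tau^{|\lambda|}}{|\lambda|!}.
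\end{equation}
For the functions $H$ used below, $J$ is entire. Cauchy's formula on the circle $|\tau|=T$ gives
\begin{equation}
\label{cauchy}
\E H=\frac1{Z_++Z_-}\int_{-\pi/2}^{\pi/2}\Bigl(W(\varphi)J(Te^{i\varphi})+W(\pi+\varphi)J(-Te^{i\varphi})\Bigr)d\varphi,
\end{equation}
where
\[
W(\varphi)=\exp\bigl(aT(e^{i\varphi}-1)+\tfrac12T^2(e^{2i\varphi}-1)-in\varphi\bigr)
\]
and $Z_+$, $Z_-$ are the integrals of $W(\varphi)$, $W(\pi+\varphi)$ over $|\varphi|\le\pi/2$.

We have $|W(\varphi)|=\exp(-aT(1-\cos\varphi)-T^2\sin^2\varphi)$. Therefore, for $|\varphi|\le\pi/2$,
\begin{equation}
\label{W}
|W(\varphi)|\le e^{-4n\varphi^2/\pi^2},\qquad |W(\pi+\varphi)|\le e^{-aT-4T^2\varphi^2/\pi^2}.
\end{equation}
Also $\log W(\varphi)=-\frac12(n+T^2)\varphi^2+O(n|\varphi|^3)$, so uniformly in $z$,
\begin{equation}
\label{Zplus}
Z_+\sim\sqrt{2\pi/(n+T^2)}\asymp n^{-1/2}.
\end{equation}
Lastly, $W(\pi+\varphi)=(-1)^n\exp(-2aTe^{i\varphi})W(\varphi)$. Hence
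\begin{equation}
\label{Zminus}
Z_-/Z_+=(-1)^ne^{-2aT}+o(1)\qquad\text{if $aT$ is bounded.}
\end{equation}

\section{Theorem \ref{edge}$^\prime$ Implies Theorem \ref{edge}}
\label{moment-section}

We first record two properties of $M$.\footnote{The use of exponential sums to identify a point process at the edge follows Okounkov \cite{Okounkov1,Okounkov3} and Sodin \cite{Sodin}. Nested integrals of the shape \eqref{M} are familiar from half-space Macdonald processes \cite{BBC}.} Both use the bound $|\omega(\eta)|\le C\log(2+|\eta|)$ for $\Re\eta\ge1$.

Take all $\alpha_j$ equal to $\alpha=k^{-2/3}$, and take $b_j=1+2\alpha(k-j)\le3k^{1/3}$. The two factors of \eqref{M} indexed by $i<j$ differ from $1$ by at most $(j-i)^{-2}$, so their product over all pairs is at most $C^k$. On the line $\zeta_j=b_j+iy$, the factor indexed by $j$ is at most
\[
\frac2\alpha\, e^{\alpha(b_j+\alpha)^2-\alpha y^2}(3+b_j+|y|)^{C\alpha},
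\]
and its integral is at most $C\alpha^{-3/2}=Ck$. Thus, with $C$ independent of $k$,
\begin{equation}
\label{growth}
|M(k^{-2/3},\dots,k^{-2/3})|\le(Ck)^k\qquad(k\text{ arguments}).
\end{equation}
Next, keep the $b_j$ fixed, rescale $\Im\zeta_j$ by $\alpha^{-1/2}$, and let $\alpha\to0$. Dominated convergence gives
\begin{equation}
\label{small}
\alpha^{3/2}M(\alpha)\to\frac1{2\sqrt\pi},\qquad \alpha^3M(\alpha,\alpha)\to\frac1{4\pi}.
\end{equation}

Now assume Theorem~\ref{edge}$^\prime$. Let $(\xi_i)$ be a subsequential limit in law of $(\xi_i^{(n)})$ in the compact space $[-\infty,\infty]^{\mathbf N}$, and put $L(\alpha)=\sum_ie^{\alpha\xi_i}$. Since $\E L_n(1)$ is bounded, $\xi_1<\infty$ almost surely. The $\xi_i^{(n)}$ decrease, so $\exp(\alpha\xi_i^{(n)}/2)\le L_n(\alpha/2)/i$ and
\[
\sum_{i>I}\exp(\alpha\xi_i^{(n)})\le L_n(\alpha/2)^2/I.
\]
Hence the $L_n(\alpha_j)$ converge jointly in law to the $L(\alpha_j)$ along the subsequence. All their moments are bounded, so $\E\prod_jL(\alpha_j)=M(\alpha_1,\dots,\alpha_k)$.

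These equations determine the law of $(\xi_i)$. Indeed, $M$ is the Laplace transform of the $k$th moment measure of the finite points, so it determines the joint moments of the counts $N(x)=\#\{i:\xi_i\ge x\}$. The inequality $N(x)\le e^{-\alpha x}L(\alpha)$ and \eqref{growth} give $\E N(x)^k\le(C_xk)^k$. So the counts have finite exponential moments, and their joint law is determined by their moments. By \eqref{small}, $\alpha^{3/2}L(\alpha)$ tends in probability to a positive constant as $\alpha\to0$. Therefore infinitely many of the $\xi_i$, and so all of them, are finite. This proves existence, uniqueness and convergence.

The limit depends only on the case and on $s$. To identify it we may therefore use any convenient sequence $z_n$. The choice $z_n=1$, together with \cite{BaikRains}, proves (b).

For (a), fix $n$ and let $z\to0$. Then $\Prob_{n,z}$ tends to the Plancherel measure. Also $aT\to n$ and $X(ay/\sqrt n)\to\sqrt n(y+1/y)$ locally uniformly for $y\ne0$, so $m\to2\sqrt n$ and $\sigma\to n^{1/6}$. If $z_n\to0$ fast enough, (a) follows from \cite{BOO,Johansson,Okounkov1}.

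For (c), fix an even $n$ and let $z\to\infty$. Then $w(h)\sim ah$ for odd $h$, and $w(h)\sim1/(ah)$ for even $h$. We use the standard facts on $2$-cores and $2$-quotients \cite[I.1, Example 8]{Macdonald}. The odd hooks of $\lambda$ outnumber the even hooks by the size of its $2$-core, so only partitions with empty $2$-core survive in the limit. If such a $\lambda$ has $2$-quotient $(\mu,\nu)$, then $\fS(\lambda)=2\fS(\mu)\cup(2\fS(\nu)+1)$ and
\[
f^\lambda w(\lambda)\longrightarrow\frac{n!}{\prod_{h(x)\text{ even}}h(x)^2}=\frac{n!}{2^n}\left(\frac{f^\mu f^\nu}{|\mu|!\,|\nu|!}\right)^2.
\]
In the limit, $|\mu|$ is binomial with parameters $n/2$ and $1/2$. Given their sizes, $\mu$ and $\nu$ are independent Plancherel partitions. Both sizes are $n/4+O(\sqrt n)$ in probability, and $2(n/4)^{1/6}=2^{2/3}n^{1/6}$. Letting $z_n\to\infty$ fast enough, we obtain (c) from the Plancherel case.

For (d), we compare the functions $M(\alpha)$ as $\alpha\to\infty$. In case (i) the integral is Gaussian, and $M(\alpha)=e^{\alpha^3/12}/(2\sqrt\pi\alpha^{3/2})$. By (c), this also evaluates case (v). In the other cases, move the contour to $\Re\zeta=-b$ for a small $b>0$. The new integral is at most $\exp(\alpha^3/3-b\alpha^2+O(\alpha\log\alpha))$, so the residue at $0$ dominates:
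\[
M(\alpha)\sim\tfrac12\exp\left(\frac{\alpha^3}3+\int_0^\alpha\omega(\eta)\,d\eta\right).
\]
In case (iv), $\exp\int_0^\alpha\omega=\Gamma(\frac12+\frac\alpha{2s})/\bigl(\sqrt\pi\,\Gamma(1+\frac\alpha{2s})\bigr)$. After the process (i) is dilated by $2^{2/3}$, the five functions $e^{-\alpha^3/3}M(\alpha)$ are thus asymptotic to
\[
\frac1{4\sqrt\pi\,\alpha^{3/2}},\qquad\frac1{2\,\Gamma(1+\alpha/s)},\qquad\frac12,\qquad\sqrt{\frac s{2\pi\alpha}},\qquad\frac1{2\sqrt\pi\,\alpha^{3/2}}.
\]
A further dilation would change the term $\alpha^3/3$, and a translation by $x$ multiplies $M(\alpha)$ by $e^{\alpha x}$. No such factor turns one of these functions into another, or changes $s$. This proves (d).

Because Theorem~\ref{edge} allows arbitrary sequences $z_n$, a diagonal argument shows that (ii) and (iv) do interpolate between their neighbors. Both tend to (iii) as $s\to\infty$. As $s\to0$, (iv) tends to (v), and an affine image of (ii) tends to (i).

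\section{Lemma \ref{key} Implies Theorem \ref{edge}$^\prime$}
\label{edge-section}

We need the following facts about $X$, whose proof is left to Section~\ref{prop-section}.

\begin{proposition}
\label{X-prop}
In all five cases, $R\ge1$, $\sigma^3\asymp TR\asymp\sqrt n$, and
\begin{equation}
\label{X-limit}
\frac{X(Re^{\zeta/\sigma})-m}\sigma\longrightarrow\zeta^2+\omega(\zeta)
\end{equation}
locally uniformly for $\Re\zeta>0$. In case {\rm(i)}, $\sigma\log R\to\infty$. If $q<0$, then $|V(u)|\le1/\log|u|$ for $|u|>1$.
\end{proposition}

Take $H=\prod_jL_n(\alpha_j)$ in \eqref{J}, and abbreviate $M=M(\alpha_1,\dots,\alpha_k)$. Multiply Lemma~\ref{key} by $\prod_je^{\alpha_j(x_j-m)/\sigma}$ and sum over all $x_j$. This sets $u_j=e^{\alpha_j/\sigma}v_j$ and extracts the constant term in each $v_j$. We parametrize the circles of integration by
\[
v_j=Re^{\zeta_j/\sigma},\qquad \Re\zeta_j=b_j,\qquad|\Im\zeta_j|\le\pi\sigma.
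\]
The conditions on the $b_j$ keep us in the region of the lemma. Since $g(1/v)/g(1/u)=\exp\int_v^uV(x)\,dx/x$, we get
\begin{equation}
\label{J-integral}
J(\tau)=\int e^{(\tau-T)Y}\prod_{i<j}B_{ij}C_{ij}\prod_j\frac{A_j}\sigma\exp\left(\int_{\zeta_j}^{\zeta_j+\alpha_j}\frac{X(Re^{\eta/\sigma})-m}\sigma\,d\eta\right)\frac{d\zeta_j}{2\pi i}.
\end{equation}

We begin with $\tau=T$. The rational factors can be written as
\begin{gather*}
A_j=\frac{v_j}{u_j-v_j}+\frac{v_j}{(u_j+1)(v_j-1)},\\
B_{ij}=1+\frac{(u_i-v_i)(u_j-v_j)}{(u_i-v_j)(v_i-u_j)},\qquad
C_{ij}=1+\frac{(u_i-v_i)(u_j-v_j)}{(u_iu_j-1)(v_iv_j-1)}.
\end{gather*}
The circles are at distances of order $R/\sigma$ from one another, so $B_{ij}$ is bounded. Put $\kappa=b_k+\sigma\log R$. One of $|u_j+1|$, $|v_j-1|$ is at least $|v_j|$, and both are at least $\kappa/\sigma$. Also $|u_iu_j-1|$ and $|v_iv_j-1|$ are at least $R\kappa/\sigma$. So the second terms of $A_j/\sigma$ and of $C_{ij}$ are $O(\kappa^{-1})$ and $O(\kappa^{-2})$. In particular they vanish in the limit in case (i). In every case, then, the rational factors are uniformly bounded and converge pointwise to those of \eqref{M}.

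By \eqref{X-limit}, the exponential factors also converge to those of \eqref{M}, and they are bounded at the real points $\zeta_j=b_j$. Now $Y$ is a linear combination of the $v_j^{\pm1}$ with positive coefficients. If $Y_0$ is its value at the real points, then $|Y|\le Y_0$, $TY_0=O(\sigma^2)$, and
\[
T(Y_0-\Re Y)\ge\sum_j\frac{\alpha_jTR}\sigma\left(1-\cos\frac{\Im\zeta_j}\sigma\right)\ge c\sum_j(\Im\zeta_j)^2.
\]
If $q\ge0$, then all $c_r\ge0$, so $|g(1/v_j)/g(1/u_j)|$ is largest at the real point. If $q<0$, it is bounded above and below by the last assertion of Proposition~\ref{X-prop}. Hence the integrand of $J(T)$ is at most $C\exp(-c\sum_j(\Im\zeta_j)^2)$, and $J(T)\to M$. Restoring the factor $e^{(\tau-T)Y}$, we find
\begin{equation}
\label{J-right}
J(Te^{i\varphi})=M+o(1)+O\bigl(e^{C\sigma^2|\varphi|}-1\bigr).
\end{equation}
As $\sigma^2=o(\sqrt n)$, it follows from \eqref{W} and \eqref{Zplus} that the first term in the integral \eqref{cauchy} contributes $(M+o(1))Z_+$.

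For the second term we pass to subsequences and distinguish three situations.

Suppose first that $q\ge0$. Then $a\ge1$, so $aT\ge c\sqrt n$. The bound $|\tau Y|\le TY_0$ gives $J(\tau)=O(\sigma^k)$ on $|\tau|=T$. By \eqref{W}, the second term and $Z_-$ are both $o(Z_+)$. Thus $\E H\to M$.

Suppose next that $q<0$, so that $R=1$ and $T\sim\sqrt n$. Change the signs of all $u_j$ and $v_j$. This changes the signs of $Y$ and $V$, fixes $B_{ij}$ and $C_{ij}$, and replaces the second term of $A_j$ by $-v_j/((u_j-1)(v_j+1))$. The argument above now gives
\begin{equation}
\label{J-left}
J(-Te^{i\varphi})=M'+o(1)+O\bigl(e^{C\sigma^2|\varphi|}-1\bigr),
\end{equation}
where $M'$ is \eqref{M} with $-\omega$ in place of $\omega$ and $-1/(2\zeta_j+2\alpha_j)$ in place of $1/(2\zeta_j)$. If $aT\to\infty$, the second term and $Z_-$ are again $o(Z_+)$. If $aT$ is bounded, we are in case (v). There $M'=M$, because
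\[
\left(\frac1\alpha+\frac1{2\zeta}\right)\sqrt{\frac\zeta{\zeta+\alpha}}=\left(\frac1\alpha-\frac1{2(\zeta+\alpha)}\right)\sqrt{\frac{\zeta+\alpha}\zeta}.
\]
The integral in \eqref{cauchy} is then $M(Z_++Z_-)+o(Z_+)$. By \eqref{Zminus}, we have $\E H\to M$ unless $n$ is odd and $aT\to0$.

Suppose finally that $n$ is odd and $aT\to0$. Keep $T$, $m$ and $\sigma$ unchanged, but replace $a$ in the weights by a variable $a'\in(0,a]$. Write $w_{a'}$ and $J_{a'}$ for the results, and let
\[
D(a')=\sum_{\lambda\vdash n}f^\lambda w_{a'}(\lambda)(H(\lambda)-M)=\frac{n!}{2\pi i}\oint_{|\tau|=T}e^{a'\tau+\tau^2/2}\bigl(J_{a'}(\tau)-M\bigr)\frac{d\tau}{\tau^{n+1}}.
\]
Since $\psi_n(0)=0$ and the weights are positive, $D(a')\to0$ as $a'\to0$. Differentiation in $a'$ replaces $J_{a'}-M$ by $\tau(J_{a'}-M)+\partial J_{a'}/\partial a'$.

The limit \eqref{X-limit} holds for every choice of $a'\le a$, so \eqref{J-right} and \eqref{J-left} hold uniformly in $a'$, with $M'=M$. For odd $r$, the weight $w_{a'}(r)=\tanh(r\artanh a')$ has derivative at most $2r$. So differentiation multiplies the integrand of $J_{a'}$ by $O(\sum_r|v_k|^{-r})=O(\sigma)$, and $\sigma=o(T)$. Together with \eqref{W} and Stirling's formula, this gives, uniformly in $a'$,
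\[
D'(a')=o(T)\cdot n!\,e^{T^2/2}T^{-n}n^{-1/2}=o(1\cdot3\cdots n).
\]
The coefficient of $a$ in $\psi_n(a)$ is $1\cdot3\cdots n$, and the other coefficients are nonnegative. Hence $\E H-M=D(a)/\psi_n(a)\to0$. This proves Theorem~\ref{edge}$^\prime$.

\section{Lemma \ref{key} Implies Theorem \ref{bulk}}
\label{bulk-section}

Let $S(u,v)=(u-v)/(uv-1)$, so that $S(u,1/v)=S(1/u,v)=1/S(u,v)$. Schur's Pfaffian identity \cite[III.8]{Macdonald}, in the variables $(t_i-1)/(t_i+1)$, states that
\[
\prod_{i<j}S(t_i,t_j)=\Pf[S(t_i,t_j)]_{i,j=1}^{2k}.
\]
We apply it to $(t_1,\dots,t_{2k})=(u_1,1/v_1,\dots,u_k,1/v_k)$. Let $H$ be the indicator that distinct integers $x_1,\dots,x_k$ lie in $\fS(\lambda)$. Then Lemma~\ref{key} becomes\footnote{Given Kawanaka's identity, this kernel is a case of that of the Pfaffian Schur process of Borodin and Rains \cite{BorodinRains}. The deformation of contours below is the standard one for such kernels.}
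\[
J(\tau)=\Pf\begin{bmatrix}K_{11}(x_i,x_j)&K_{12}(x_i,x_j)\\-K_{12}(x_j,x_i)&K_{22}(x_i,x_j)\end{bmatrix}_{i,j=1}^k.
\]
Here, with $\Phi(u)=e^{\tau(u-1/u)}/g(1/u)$,
\begin{align*}
K_{11}(x,y)&=\oint\!\!\oint S(u,u')\frac{\Phi(u)\Phi(u')\,u^{-x-1}u'^{-y-1}}{(u+1)(u'+1)}\frac{du\,du'}{(2\pi i)^2},\\
K_{12}(x,y)&=\oint\!\!\oint \frac1{S(u,v)}\frac{\Phi(u)\,u^{-x-1}v^{y}}{\Phi(v)(u+1)(v-1)}\frac{du\,dv}{(2\pi i)^2},\\
K_{22}(x,y)&=\oint\!\!\oint S(v,v')\frac{v^xv'^y}{\Phi(v)\Phi(v')(v-1)(v'-1)}\frac{dv\,dv'}{(2\pi i)^2}.
\end{align*}
All circles have radius greater than $1$, and $|u|>|v|$ in $K_{12}$. The lemma calls for the opposite order in some entries with $x\ne y$. This makes no difference, since the residue at $u=v$ is $v^{y-x-1}$.

Now let $x$ and $y$ stay within a bounded distance of $x_n=2T\cos\theta_n$, so that $\theta_n\to\theta_0$. For a small fixed $\epsilon>0$, put $r(\theta)=\epsilon(\cos\theta_n-\cos\theta)$. Let $\gamma_\pm$ be the curves $e^{\pm r(\theta)+i\theta}$. On $\gamma_+$,
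\[
\log\bigl|e^{T(u-1/u)}u^{-x_n}\bigr|=2T(\sinh r\cos\theta-r\cos\theta_n)\le-cT(|\theta|-\theta_n)^2,
\]
and the reciprocal satisfies the same bound on $\gamma_-$.

Move $u,u'$ to $\gamma_+$ and $v,v'$ to $\gamma_-$. The points $u=-1$ and $v=1$, and the zeros and poles of $g(1/u)$, are not crossed. The two curves meet transversally at $e^{\pm i\theta_n}$, and each is the image of the other under $u\mapsto1/u$. So $S^{\pm1}$ has only integrable singularities, of the order of the inverse distance to a crossing. For $\tau=Te^{i\varphi}$, the new double integrals are therefore $O(T^{-1/2}e^{CT|\varphi|})$.

The deformation picks up residues at $u'=1/u$ and at $u=v$ along the arc $|\theta|<\theta_n$, and at $v'=1/v$ along the complementary arc. They do not involve $\tau$. When the arcs are moved to the unit circle, their contributions to $K_{11}$, $K_{12}$ and $K_{22}$ are
\[
\int_{-\theta_n}^{\theta_n}i\Theta(\theta)e^{i(y-x)\theta}\frac{d\theta}{2\pi},\qquad
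\int_{-\theta_n}^{\theta_n}e^{i(y-x)\theta}\frac{d\theta}{2\pi},\qquad
\int_{\theta_n}^{2\pi-\theta_n}\frac{ie^{i(x-y)\theta}}{\Theta(\theta)}\frac{d\theta}{2\pi}.
\]
Since $\Theta$ is odd, these tend to the entries of $\mathcal K(x-y)$. Thus $J(Te^{i\varphi})$ differs from the Pfaffian in Theorem~\ref{bulk} by $o(1)+O(T^{-1/2}e^{CT|\varphi|})$.

On the other half of the circle $|\tau|=T$, contours of radii $1+2/T$ and $1+1/T$ give $|J(-Te^{i\varphi})|\le T^Ce^{CT|\varphi|}$. As $a$ is fixed and $T\sim\sqrt n$, Theorem~\ref{bulk} follows from \eqref{cauchy}, \eqref{W} and \eqref{Zplus}.

\section{Proof of Lemma \ref{key}}
\label{lemma-section}

Kawanaka \cite[Theorem 1.1]{Kawanaka} proved that
\[
\sum_\lambda w(\lambda)s_\lambda(x_1,x_2,\dots)=\prod_{i\ge1}\prod_{j\ge0}\frac{1+q^{j+1}x_i}{1-q^jx_i}\prod_{i<j}\frac1{1-x_ix_j}.
\]
In terms of power sums, the right side is
\[
G(p_1,p_2,\dots)=\exp\left(\sum_{r\text{ odd}}\frac{w(r)p_r}r+\sum_{r\ge1}\frac{p_r^2}{2r}\right).
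\]
The specialization $p_1=\tau$, $p_2=p_3=\cdots=0$ sends $s_\lambda$ to $f^\lambda\tau^{|\lambda|}/|\lambda|!$. It turns this identity into \eqref{han}, which is the case $k=0$ of the lemma.

To impose the conditions $x_j\in\fS(\lambda)$, we use the vertex operator
\[
\mathcal E(u,v)=\frac v{u-v}\exp\left(\sum_{r\ge1}\frac{u^r-v^r}rp_r\right)\exp\left(\sum_{r\ge1}(v^{-r}-u^{-r})\frac\partial{\partial p_r}\right),\qquad|u|>|v|.
\]
By the boson--fermion correspondence \cite[Appendix A]{Okounkov2}, its coefficient of $u^xv^{-x}$ fixes $s_\lambda$ if $x\in\fS(\lambda)$ and kills $s_\lambda$ otherwise. So we must apply $\mathcal E(u_1,v_1)\cdots\mathcal E(u_k,v_k)$ to $G$ and then specialize.

The second exponential in $\mathcal E(u_i,v_i)$ shifts each $p_r$ by $v_i^{-r}-u_i^{-r}$. Acting on the first exponential of $\mathcal E(u_j,v_j)$, for $j>i$, it produces the factor
\[
\exp\sum_{r\ge1}\frac{(v_i^{-r}-u_i^{-r})(u_j^r-v_j^r)}r=B_{ij}.
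\]
The first exponentials then specialize to $\exp(\tau\sum_j(u_j-v_j))$. The total shift of $p_r$ in $G$ is $d_r=\sum_j(v_j^{-r}-u_j^{-r})$, and
\[
G(\tau+d_1,d_2,\dots)=e^{a\tau+\tau^2/2}\,e^{\tau d_1}\exp\left(\sum_{r\text{ odd}}\frac{c_rd_r}r+\sum_{r\text{ odd}}\frac{d_r}r+\sum_{r\ge1}\frac{d_r^2}{2r}\right).
\]
The factor $e^{\tau d_1}$ completes $e^{\tau Y}$, and the first sum gives $\prod_jg(1/v_j)/g(1/u_j)$. The cross terms of $d_r^2$ give $\prod_{i<j}C_{ij}$. The remaining terms give, for each pair $(u,v)=(u_j,v_j)$,
\[
\left(\frac{(1+v^{-1})(1-u^{-1})}{(1-v^{-1})(1+u^{-1})}\right)^{1/2}\frac{1-u^{-1}v^{-1}}{(1-u^{-2})^{1/2}(1-v^{-2})^{1/2}}=\frac{uv-1}{(u+1)(v-1)}.
\]
Multiplied by $v/(u-v)$, this is $A_j$. All the series converge absolutely in the stated region, and the lemma follows.\qed

\section{Proof of Proposition \ref{X-prop}}
\label{prop-section}

\noindent\emph{Case {\rm(i)}:} Here $a/n^{1/6}\to\infty$, so we may assume $a\ge2$ and $q>0$. Sums over $r$ run over odd $r$. Since $X'(1)=V'(1)<0$, we have $R>1$, and the equation $X'(R)=0$ reads
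\begin{equation}
\label{critical}
T(R-R^{-1})=\sum_rrc_rR^{-r}.
\end{equation}
The numbers $rc_r=2rq^r/(1-q^r)$ decrease with $r$, and $c_1q^{r-1}\le rc_r\le c_1=a-1$. Inserting these bounds in \eqref{critical} gives
\begin{equation}
\label{R-bounds}
(R-R^{-1})^2\le\frac{a-1}T\le\frac{(R^2-1)(R^2-q^2)}{R^2}.
\end{equation}
The first inequality yields $TR\le T+\sqrt{aT}\le2\sqrt n$. The second yields $(TR)^2\ge\max(T^2,aT/2)\ge n/3$. It also yields
\[
(R-1)\left(R-1+\frac2{a+1}\right)=(R-1)(R-q)\ge\frac{a-1}{4\sqrt n},
\]
so that $n^{1/6}(R-1)\to\infty$.

Because $rc_r$ decreases, the mean of $r$ or of $r^2$ under the weights $rc_rR^{-r}$ is at most its mean under the weights $R^{-r}$. By \eqref{critical}, this gives
\[
\sum_rr^2c_rR^{-r}\le T(R+R^{-1}),\qquad\sum_rr^3c_rR^{-r}\le\frac{8TR}{1-R^{-2}}.
\]
Now $2\sigma^3=T(R+R^{-1})+\sum_rr^2c_rR^{-r}$. The first bound therefore shows that $\sigma^3\asymp TR$, and then $\sigma\log R\to\infty$.

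The left side of \eqref{X-limit} has Taylor polynomial $\zeta^2$ to second order at $0$. By the second bound, its third derivative on bounded subsets of $\Re\zeta\ge0$ is $O(1/\sigma+1/(\sigma\log R))$. This tends to $0$, which proves \eqref{X-limit}.

\medskip
\noindent\emph{Cases {\rm(ii)--(v)}:} Here $R=1$, $\sigma=n^{1/6}$ and $a=O(\sigma)$, so $2T=2\sqrt n-a+o(1)$. Expanding $2T\cosh(\zeta/\sigma)$ reduces \eqref{X-limit} to
\begin{equation}
\label{V-limit}
\frac{V(e^{\zeta/\sigma})-\frac12a\log a}\sigma\longrightarrow\omega(\zeta).
\end{equation}
This is trivial if $q=0$. Otherwise write $q=\pm e^{-\varepsilon}$. Then $\sigma\varepsilon$ tends to $s$ in cases (ii) and (iv), to $\infty$ in case (iii), and to $0$ in case (v). Expanding $c_r$ as a geometric series gives
\[
V(e^\eta)=\sum_{j\ge1}\frac{(\pm1)^j}{\sinh(\eta+j\varepsilon)}.
\]
Let $F(x)=\cosh x/\sinh^2x=-(1/\sinh x)'$. For $\Re x>0$ we have $|F(x)|\le F(\Re x)\le C(\Re x)^{-2}$.

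Suppose $q>0$. The $j$th term of $(V(e^{\zeta/\sigma})-V(1))/\sigma$ is at most $C|\zeta|(j\sigma\varepsilon)^{-2}$. So this difference tends to $0$ in case (iii). In case (ii) it tends to
\[
\sum_{j\ge1}\left(\frac1{\zeta+js}-\frac1{js}\right)=\omega(\zeta)-\frac\gamma s,
\]
where $\gamma$ is Euler's constant. As $\varepsilon\to0$, a Riemann sum gives
\[
\varepsilon V(1)+\log(1-e^{-\varepsilon})=\varepsilon\sum_{j\ge1}\left(\frac1{\sinh j\varepsilon}-\frac{e^{-j\varepsilon}}{j\varepsilon}\right)\longrightarrow\int_0^\infty\left(\frac1{\sinh x}-\frac{e^{-x}}x\right)dx,
\]
and the integral equals $\gamma+\log2$. Since $a=\coth(\varepsilon/2)$, we get $V(1)=\frac12a(\log a+\gamma)+o(\sigma)$. This also holds when $a$ is bounded. Now $a/(2\sigma)$ tends to $1/s$ in case (ii) and to $0$ in case (iii), and \eqref{V-limit} follows.

Suppose $q<0$. Then $a<1$, so $a\log a$ is bounded. Let $\chi$ be the indicator of the union of the intervals $[j,j+1]$ with $j\ge1$ odd. Pairing consecutive terms gives
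\[
V(e^\eta)=-\int_0^\infty\chi(x/\varepsilon)F(\eta+x)\,dx.
\]
Hence $|V(e^\eta)|\le1/\sinh(\Re\eta)\le1/\Re\eta$, which is the last assertion of the proposition. Put $\eta=\zeta/\sigma$ and $x=y/\sigma$. Dominated convergence gives
\[
\frac{V(e^{\zeta/\sigma})}\sigma=-\int_0^\infty\chi\Bigl(\frac y{\sigma\varepsilon}\Bigr)\frac{dy}{(\zeta+y)^2}+o(1).
\]
The right side tends to $0$ if $\sigma\varepsilon\to\infty$, and to $\sum_{j\ge1}(-1)^j/(\zeta+js)$ if $\sigma\varepsilon\to s$. If $\sigma\varepsilon\to0$, then $\chi(y/(\sigma\varepsilon))$ tends weakly to $1/2$, and the limit is $-1/(2\zeta)$. All these estimates are locally uniform in $\zeta$, so \eqref{V-limit} holds in every case.\qed

\end{document}
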